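\documentclass[prb,twocolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}
\begin{document}
\title{Nonclassical anisotropy exponent and level crossing at
Lifshitz points for large $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the $1/n$ correction to the anisotropy exponent
$\theta=1/2$ is strictly negative at every anisotropic $m$-axial
Lifshitz point with integer $m$ and $d$ between the critical
dimensions, and also on continuous ranges of $m$ and $d$. We then
obtain the crossover and wave-vector exponents to order $1/n$ for
general $m$ and $d$, with a closed form for the wave-vector exponent
at $(m,d)=(1,4)$. The $1/n$ corrections to the two relevant
renormalization-group eigenvalues have opposite poles on the line
$d=3+m/2$. For the biaxial point in four dimensions, which lies on
this line, we show that the eigenvalues repel, so that the leading
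corrections to the thermal and crossover exponents are of order
$n^{-1/2}$.
\end{abstract}

\maketitle

Diehl and Shpot,\cite{DS03} commenting on work by Leite,\cite{Lei03}
showed that the two gradient terms of the Lifshitz-point Hamiltonian
need different counterterms. The anisotropy exponent $\theta$
therefore differs from $1/2$ and enters hyperscaling as an independent
quantity. Their argument rests on the term of order
$\epsilon^2$,\cite{DS00,SD01} where $\epsilon=4+m/2-d$, and so applies
only near the upper critical dimension.

The $1/n$ expansion covers the whole range $0<\epsilon<2$. Shpot,
Pis'mak, and Diehl\cite{SPD05} wrote the $1/n$ coefficient of $\theta$
as an integral whose integrand changes sign. They evaluated it
analytically for $(m,d)=(1,4)$ and numerically for $(1,3)$ and
$(4,5)$. Later work matched it to the $\epsilon$
expansion,\cite{SDP08} added the thermal exponents,\cite{SP12} and
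studied the bubble integral that it contains.\cite{ShP16,PS17} The
uniaxial case has also been treated by the functional renormalization
group (RG).\cite{EKM12} We know of no proof of the sign of this
coefficient at finite distance from the critical dimensions except at
$(1,4)$. Nor do we know of a $1/n$ result for the crossover exponent
$\varphi$ with $0<m<d$. Both problems are addressed below. All
statements about exponents are meant within the standard large-$n$
RG.\cite{Ma73}

The Hamiltonian density of the $n$-component field is
\[
\tfrac12(\nabla_\perp\bm\phi)^2+\tfrac12(\Delta_\parallel\bm\phi)^2
+\tfrac{\rho}{2}(\nabla_\parallel\bm\phi)^2+\tfrac{\tau}{2}\bm\phi^2
+\tfrac{u}{4!}|\bm\phi|^4 .
\]
Let $D=d-m$, $b=D/2$, $\bm q=(\bm k,\bm p)\in\mathbb R^m\times\mathbb
R^D$, and $\kappa=k^2$. At the Lifshitz point we put
\[
G=(p^2+\kappa^2)^{-1},\qquad \Pi=G*G,\qquad V=1/\Pi ,
\]
where $*$ is convolution with the measure $d^dq/(2\pi)^d$. The
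self-energy to order $1/n$ is $(2/n)\,V*G$, and $V$ is homogeneous of
degree $\epsilon$ in $(p,\kappa)$. If $f$ has degree $\epsilon-4$, its
integral up to a cutoff $\Lambda$ grows as $\langle f\rangle\ln\Lambda$,
with
\begin{equation}\label{res}
\langle f\rangle=N\!\int_0^\infty\! ds\,s^{b-1}f\big|_{p^2=s,\,\kappa=1},
\quad N=\frac{(4\pi)^{-d/2}}{\Gamma(b)\Gamma(m/2)} .
\end{equation}
Total derivatives drop out of $\langle\cdot\rangle$. Expanding the
self-energy in the external momentum gives the known
results\cite{SPD05,SDP08}
\[
\eta_{L2}=\frac{\langle V\Delta_pG\rangle}{D\,n},\qquad
\eta_{L4}=\frac{\langle V\Delta_k^2G\rangle}{2m(m+2)\,n}
\]
to order $1/n$. Since $\theta=(2-\eta_{L2})/(4-\eta_{L4})$, we have
\begin{gather}
\theta=\frac12-\frac{I}{2n}+O(n^{-2}),\\
I=N\int_0^\infty ds\,s^{b-1}\,t^2P(t)\,V(s).\label{I}
\end{gather}
Here $t=1/(1+s)$, $V(s)$ is taken at $\kappa=1$, and, with
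$A=m(m+2)/8$,
\begin{multline}\label{P}
A\,P(t)=\frac{4A}{D}(1-t)-\Big(\frac{m^2}{2}+7m+18\Big)t\\
+12(m+8)\,t^2-96\,t^3 .
\end{multline}

(i) \emph{One has $I>0$ for all real $m$ and $d$ with
$0<\epsilon\le1$ and either $0<D\le3/2$ or $D=2$.}

To prove this, put $\delta=1-\epsilon\in[0,1)$ and
\begin{gather*}
c=\tfrac12\,\epsilon\,\delta\,(3-D)\ge0,\qquad R(t)=24t^2-4d\,t+r,\\
r=\frac{m(m+2)}{4D}+\frac m2+\delta^2 .
\end{gather*}
Using $dt/ds=-t^2$ and comparing powers of $t$, one verifies that
\[
A\,s^{b-1}t^2P=c\,s^{b-1}t^2-\frac{d}{ds}\big(s^bt^2R\big).
\]
The product $s^bt^2V$ vanishes at $s=0$ and decays as $s^{-m/4}$.
Integration by parts therefore gives
\begin{equation}\label{ibp}
\frac{A\,I}{N}=c\int_0^\infty\! ds\,s^{b-1}t^2V
+\int_0^\infty\! ds\,s^bt^2R\,V' .
\end{equation}
With a Feynman parameter for the $\bm p$ integration, $\Pi(s)$ is a
positive multiple of
\begin{equation}\label{feyn}
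\int\! d^ml\int_0^1\! dx\,
\big[x(1-x)s+x\,l^4+(1-x)|\bm l+\bm k|^4\big]^{b-2}.
\end{equation}
The measure is positive, since $m\ge2$ in the present range. Hence
$V>0$ and $V'>0$.

Suppose first that $D\le3/2$. Eliminating $m=6+2\delta-2D$, we find
that the minimum of $R$ over all real $t$ is
\[
\frac{(3+\delta)(4+\delta)}{D}-4-\delta+\delta^2
-\frac{(6+2\delta-D)^2}{6}.
\]
This decreases with $D$ on $(0,3/2]$ and equals
$5/8+2\delta/3+\delta^2$ at $D=3/2$. Thus $R>0$, and Eq.~(\ref{ibp})
yields $I>0$.

For $D=2$ the polynomial $R$ can be negative, and we also need the
concavity of $V$. By Eq.~(\ref{feyn}), $\Pi=\int
d\nu(\lambda)/(s+\lambda)$ with a positive measure $\nu$ that is not a
point mass. The Cauchy--Schwarz inequality gives
$V''=(2\Pi'^2-\Pi\Pi'')/\Pi^3<0$. Let $h=(1-t)R+c$ and
$\Psi(t)=\int_t^1h(t')\,dt'/t'$. Further integrations by parts turn
Eq.~(\ref{ibp}) into
\begin{align*}
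A\,I/N&=c\,V(0)+\int_0^\infty ds\,t\,h\,V'\\
&=c\,V(0)-\int_0^\infty ds\,\Psi\,V'' .
\end{align*}
The last step has no boundary term, because $\Psi=O(\ln s)$ and
$V'=O(s^{\epsilon/2-1})$. It remains to show that $\Psi>0$ for
$0<t<1$. We decompose
\[
h=(1-\delta)\,h_0+\delta^2h_1+\delta(1-\delta)\,h_2
\]
with
\begin{gather*}
h_0=2(1-t)(1-2t)(1-6t),\\
h_1=6(1-t)(1-2t)^2,\qquad h_2=h_1+\tfrac32t-1 .
\end{gather*}
The contribution of $h_1$ is positive. Those of $h_0$ and $h_2$ are
\begin{align*}
\Psi_0&=2\,[-\ln t-3+9t-10t^2+4t^3],\\
\Psi_2&=-5\ln t-\tfrac92(1-t)-8(1-t)^3 .
\end{align*}
Both $h_0$ and $h_2$ have the sign pattern $+,-,+$ on $(0,1)$. Each of
$\Psi_0$ and $\Psi_2$ therefore has a single interior minimum and
approaches $0$ from above as $t\to1$. The minima are
$\Psi_0(1/6)=2(\ln6-95/54)>0.06$ and, at $t\simeq0.322$,
$\Psi_2>0.12$. This completes the proof.

(ii) \emph{One has $I>0$, and hence $\theta<1/2$ to order $1/n$, at
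every anisotropic Lifshitz point with integer $m$ and $d$ and
$0<\epsilon<2$.}

There are seven such pairs $(m,d)$. Item (i) covers $(2,4)$, $(3,5)$,
$(4,5)$, and $(5,6)$. The others are $(3,4)$, $(1,3)$, and $(1,4)$.

The first two have $\epsilon=3/2$, where $c<0$, so the preceding
argument fails. We use instead that
$w(t)=(1+s)^{-\epsilon/2}\,V(s)$ varies little. Equation~(\ref{I})
reads $I=N\int_0^1Pw\,d\mu$ with
$d\mu=t^{m/4-1}(1-t)^{b-1}dt$. If $P\,d\mu=\bar P\,d\mu+dQ$ with a
constant $\bar P$ and $Q(0)=Q(1)=0$, then
\begin{equation}\label{wform}
\frac IN=\bar P\int_0^1w\,d\mu-\int_0^1Q\,dw .
\end{equation}

For $(m,d)=(3,4)$, differentiation confirms that $\bar P=308/975$ and
\[
Q=\tfrac{32}{2925}\,t^{3/4}(1-t)^{1/2}\,(449-1100t+1440t^2).
\]
Thus $Q\ge0$ on $[0,1]$ and $Q<2.2$ on $[0,1/3]$. The bubble is
elementary here.\cite{ShP16} After the one-dimensional $p$ integration
and symmetrization,
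\begin{align*}
\Pi&=\int\frac{d^3l}{(2\pi)^3}\,
\frac{1}{|\bm l-\bm k/2|^2\,[p^2+(2l^2+\frac12)^2]}\\
&=\frac{\mathrm{Im}\arctan[(1-2ip)^{-1/2}]}{4\pi p}
=\frac{\mathrm{artanh}\,\chi}{8\pi p},
\end{align*}
where $\chi=\sqrt{2(v-1)}/(v+1)$ and $v=\sqrt{1+4s}$. It follows that
\[
\frac{w}{8\pi}=\frac{(1-\chi^2)^{-3/4}}{S(\chi^2)},\qquad
S(x)=\sum_{j\ge0}\frac{x^j}{2j+1}.
\]
This increases with $\chi$, because $(1-x)S'\le S/3$ term by term. As
$t$ runs from $0$ to $1$, $\chi$ rises from $0$ to $1/2$ at $t=1/3$
and then falls back to $0$. So $w/8\pi$ rises from $1$ to
$(4/3)^{3/4}/\ln3<1.13$ on $[0,1/3]$ and decreases to $1$ afterwards.
Since $\int d\mu>2$, Eq.~(\ref{wform}) gives
\[
\frac{I}{8\pi N}>\frac{616}{975}-2.2\times0.13>0.34 .
\]

For $(m,d)=(1,3)$ we have $\bar P=4/13$ and
\[
Q=\tfrac{8}{13}\,t^{1/4}(1-t)
\big[128\,(t-\tfrac5{16})^2-\tfrac32\big].
\]
Note that $t^{1/4}(1-t)<0.535$ and that
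$(1-t)(t-\frac5{16})^2\le\frac4{27}(\frac{11}{16})^3$ for
$t\ge\frac5{16}$. These bounds imply $-0.5<Q<3.8$. The bubble is given
by Eq.~(75) of Ref.~\onlinecite{SPD05}, which in our variables reads
\[
\Pi=\frac{{}_2F_1(\frac14,\frac14;1;z)}{4(1+s)^{1/2}(1+4s)^{1/4}},
\quad z=\frac{4s^3}{(1+s)^2(1+4s)} .
\]
Hence $w=4gM$ with $g=(4-3t)^{1/4}$ and
$M=1/{}_2F_1(\frac14,\frac14;1;z)$. The function $g$ is concave and
decreases from $\sqrt2$ to $1$. Since $z$ increases with $s$ from $0$
to $1$, $M$ increases with $t$ from $\Gamma(3/4)^2/\sqrt\pi>0.847$ to
$1$. Bounding $g$ by its chord gives $\int g\,d\mu>5.32$. With
$dw=4(M\,dg+g\,dM)$, Eq.~(\ref{wform}) yields
\begin{multline*}
\frac{I}{4N}>\tfrac4{13}\times0.847\times5.32-0.5\,(\sqrt2-1)\\
-3.8\,\sqrt2\times0.153>0.34 .
\end{multline*}

The case $(1,4)$ was solved in Ref.~\onlinecite{SPD05}. We repeat the
calculation in a form needed below. Here
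$V=8\pi\,\mathrm{Re}\sqrt{\kappa+2ip}$ and $N=1/8\pi^3$. Closing the
$p$ contour in the lower half plane gives
\begin{equation}\label{W}
W\equiv\int_0^\infty\frac{s^{1/2}\,V\,ds}{s+\lambda^2}
=-8\pi^2\lambda\sqrt{\kappa+2\lambda}.
\end{equation}
Only the $\lambda$ derivatives of this formula, which converge, will
be used. They show that $\int_0^\infty s^{1/2}Vt^j\,ds$ equals
$8\pi^2\sqrt3$ times $\frac23$, $\frac7{72}$, $\frac{19}{432}$,
$\frac{17}{648}$ for $j=2,3,4,5$. Therefore
\begin{equation}\label{14}
\eta_{L2}=\frac{5}{9\sqrt3\,\pi n},\qquad
I=\frac{8}{27\sqrt3\,\pi}>0 .
\end{equation}

(iii) \emph{The two main objections of Ref.~\onlinecite{DS03} hold in
all of these dimensions.}

The coefficients of $p^2\ln\Lambda$ and $k^4\ln\Lambda$ in the
self-energy differ by $2I/n$. A single field renormalization thus
cannot remove both divergences. Likewise, replacing $\theta$ by $1/2$
in the hyperscaling relation
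$2\beta/\nu_{L2}=D-2+\eta_{L2}+m\theta$ overestimates the right-hand
side by $mI/2n$. By (i) and (ii), neither quantity vanishes.

(iv) \emph{For $\epsilon\ne1$ the RG eigenvalue
$y_\rho=\varphi/\nu_{L2}$ is given to order $1/n$ by
Eqs.~(\ref{Xk}) and (\ref{y}) below.}

To derive this, we perturb the inverse propagator by $f(\bm q)$. The
choice $f=\kappa$ describes a change of $\rho$. The choice $f=1$
describes a uniform shift of the auxiliary field $\psi$, which
represents the energy density. To first order, $G$ changes by $-fG^2$
and $V$ by $2V^2T_f$, where $T_f=(fG^2)*G$. The $\psi$-irreducible
part of the change of the two-point vertex function is then
\begin{equation}\label{vertex}
f+\frac2n\Big[2\,(V^2T_f)*G-V*(fG^2)\Big]+O(n^{-2}).
\end{equation}
Apart from a constant that shifts the critical temperature, its
divergent part is $X_f\,f\ln\Lambda$. This logarithm comes from loop
momenta much larger than all external ones. There $T_f$ takes its
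dimensionally regularized value, that is, it is continued analytically
in $\epsilon$ past its infrared divergences. Expanding
Eq.~(\ref{vertex}) in the external momentum gives
\begin{align}
X_1&=\frac2n\Big[2\langle V^2T_1G\rangle-\langle VG^2\rangle\Big],
\label{X1}\\
X_\kappa&=\frac1{mn}\Big[2\langle V^2T_\kappa\,\Delta_kG\rangle
-\langle V\Delta_k(\kappa G^2)\rangle\Big].\label{Xk}
\end{align}
The $\psi$-reducible graphs for $f=\kappa$ only add a multiple of the
$f=1$ vertex. For $\epsilon\ne1$ that vertex has no term
$\kappa\ln\Lambda$.

Under $(\bm p,\bm k)\to(\lambda\bm p,\lambda^\theta\bm k)$, the
response of the vertex function to a field of scaling dimension $x$
has degree $2-\eta_{L2}-x$. Expression (\ref{vertex}) has degree
$2\theta-X_\kappa$ for $f=\kappa$, where $x=y_\rho$. It has degree
$-X_1$ for $f=1$, where $x=D+m\theta-y_\tau$ is the dimension of
$\psi$ and $y_\tau=1/\nu_{L2}$. Hence
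\begin{equation}\label{y}
\begin{aligned}
y_\rho&=2-\eta_{L2}-2\theta+X_\kappa,\\
y_\tau&=D+m\theta-2+\eta_{L2}-X_1 .
\end{aligned}
\end{equation}
The $1/n$ correction to $y_\tau$ was first obtained by Shpot and
Pis'mak.\cite{SP12,rem:SP} Equations (\ref{y}) determine
$\varphi=y_\rho/y_\tau$ and the wave-vector exponent\cite{HB78}
$\beta_q=\theta/y_\rho$.

The result can be checked against the $\epsilon$ expansion for every
$m$. As $\epsilon\to0$ one has $\Pi=F/\epsilon+O(1)$ with a constant
$F$, so that $V^2\simeq(\epsilon/F)^2$ and
$\Delta_kV\simeq-(\epsilon/F)^2\Delta_k\Pi$. Both terms of
Eq.~(\ref{Xk}) then reduce to the logarithmic part of
$\Delta_k[G*G*(\kappa G^2)]$, with weights $2$ and $1$. In position
space the coefficient of that logarithm is $-F^2j_\rho(m)$, with
$j_\rho$ defined in Eq.~(45) of Ref.~\onlinecite{SD01}. Thus
$X_\kappa\simeq-3j_\rho\epsilon^2/(mn)$, and $y_\rho$ agrees with the
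large-$n$ limit of Eq.~(65) of that paper.

For $D=3$, Eq.~(\ref{Xk}) simplifies. Fourier transformation in
$\bm p$ turns $G$ into $e^{-\kappa x_\perp}/4\pi x_\perp$ and
$\kappa G^2=-\partial_\kappa G/2$ into $x_\perp/2$ times the same
function. The transform of $\Pi$ depends on $\kappa$ only through
$e^{-\kappa x_\perp/2}$. Therefore $T_\kappa=-\partial_\kappa\Pi$ and
$V^2T_\kappa=\partial_\kappa V$. An integration by parts in $\bm k$
gives
\[
mn\,X_\kappa=-2\langle\kappa\,\partial_\kappa V\,\partial_\kappa^2G\rangle
-8\langle\kappa\,\partial_\kappa^2V\,\partial_\kappa G\rangle .
\]
For $m=1$ the right-hand side equals
$-N(2\partial_\kappa\partial_\lambda^2+8\partial_\kappa^2\partial_\lambda)W$
at $\kappa=\lambda=1$, which is $-1/(3\sqrt3\,\pi)$ by Eq.~(\ref{W}).
Together with Eq.~(\ref{14}), this yields for $(m,d)=(1,4)$
\begin{equation}
y_\rho=1-\frac{16}{27\sqrt3\,\pi n},\qquad
\beta_q=\frac12+\frac{4}{27\sqrt3\,\pi n},
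\end{equation}
up to terms of order $n^{-2}$.

(v) \emph{The $1/n$ corrections to $y_\tau$ and $y_\rho$ have opposite
poles at $\epsilon=1$. Where the residue is nonzero, the leading
corrections on this line are of order $n^{-1/2}$.}

The poles come from the region of small $\bm l$ in
$T_f(\bm q)=\int_{\bm l}(fG^2)(\bm l)\,G(\bm q+\bm l)$. For $f=\kappa$
the relevant term in the Taylor expansion of $G(\bm q+\bm l)$ is
$G(\bm q)$. For $f=1$ it is $l_\parallel^2\,\Delta_kG(\bm q)/2m$, after
averaging over directions. In both cases one is left with the integral
of $\kappa G^2$ over a neighborhood of the origin, which behaves as
$B/(1-\epsilon)$. Define, at $\epsilon=1$,
\begin{gather*}
B=\langle\kappa G^2\rangle=N\,\Gamma(b)\Gamma(2-b),\\
C=\frac2m\langle V^2G\,\Delta_kG\rangle,\qquad \Omega=-BC .
\end{gather*}
By Eqs.~(\ref{X1}) and (\ref{Xk}), both $X_1$ and $X_\kappa$ have the
singular part $-\Omega/[n(1-\epsilon)]$. Hence, up to terms of order
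$1/n$ that are regular at $\epsilon=1$,
\begin{equation}\label{poles}
y_\tau\simeq2-\epsilon+\frac{\Omega}{n(1-\epsilon)},\qquad
y_\rho\simeq1-\frac{\Omega}{n(1-\epsilon)} .
\end{equation}

The poles lie where the two $n=\infty$ eigenvalues coincide. They
signal the mixing of two levels, a mechanism that
Korchemsky\cite{Kor16} has analyzed in large-$N$ conformal theories.
We use the usual premise of Wilson's RG that the linearized flow
matrix has a $1/n$ expansion with coefficients regular in $\epsilon$.
The sum and the product of the two eigenvalues are then regular, even
though the eigenvalues themselves need not be. The cancellation of the
poles in $y_\tau+y_\rho$ is a check of this premise. From
Eq.~(\ref{poles}),
\[
(y_\tau-y_\rho)^2=(1-\epsilon)^2+\frac{4\Omega+O(1-\epsilon)}{n}
+O(n^{-2}).
\]
For $\Omega\neq0$ the eigenvalues at $\epsilon=1$ are therefore
\begin{equation}\label{split}
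y_\pm=1\pm\sqrt{\Omega/n}+O(1/n).
\end{equation}

The same result follows from a direct calculation at $\epsilon=1$.
Normalize $\tau$ so that the $n=\infty$ constraint requires the
integral of the propagator to deviate from its Lifshitz-point value by
$-\tau$. A momentum shell of logarithmic width $d\ell$ contributes
$-B\rho\,d\ell$ to this deviation, so the remaining modes see the
field $\tau-B\rho\,d\ell$. These soft modes in turn change $\Pi$ at
large momenta by $-2\tau G$, and hence $V$ by $2\tau V^2G$. This adds
$(C\tau/n)\,\kappa\,d\ell$ to the self-energy. Keeping the leading
order of each matrix element, we obtain
\[
\frac{d\tau}{d\ell}=\tau-B\rho,\qquad
\frac{d\rho}{d\ell}=\rho+\frac Cn\,\tau ,
\]
whose eigenvalues are those of Eq.~(\ref{split}).

(vi) \emph{At the biaxial Lifshitz point in four dimensions, $\Omega$
is strictly positive.}

Here $m=D=2$ and $\epsilon=1$. Fourier transformation in $\bm p$ turns
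$G$ into
\[
\frac{K_0(\kappa x_\perp)}{2\pi}=\frac1{2\pi}\int_0^{\pi/2}
\frac{d\vartheta}{\sin\vartheta}\,e^{-\kappa x_\perp/\sin\vartheta}.
\]
Convolving two such Gaussians in $\bm k$ and transforming back gives
\[
\Pi=\frac1{8\pi^2}\int_0^{\pi/2}\!\!\int_0^{\pi/2}
\frac{d\vartheta_1\,d\vartheta_2}{\sqrt{\kappa^2+p^2Y^2}},\quad
Y=\sin\vartheta_1+\sin\vartheta_2 .
\]
Let $\omega(Y)$ be the probability density of $Y$ for uniformly
distributed angles. Then $32\,\Pi\sqrt{1+s}=U(t)$, where
\[
U(t)=\int_0^2\frac{\omega(Y)\,dY}{\sqrt{t+(1-t)Y^2}} .
\]
Clearly $U(1)=1$. Setting $\bm k=0$ in the Feynman-parameter integral
(\ref{feyn}), whose prefactor is $1/16\pi^3$, gives $\Pi=1/32p$.
Hence $U(0)=1$ as well. With $B=N=1/16\pi^2$ and
$\Delta_kG=32t^3-16t^2$, we find
\begin{equation}\label{Omega}
\Omega=\frac{64}{\pi^4}\int_0^1\frac{1-2t}{U(t)^2}\,dt .
\end{equation}
It therefore suffices to prove that $U(t)<U(1-t)$ for $0<t<1/2$.

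Put $\alpha^2=t+(1-t)Y^2$ and $\bar\alpha^2=1-t+tY^2$. Mapping the
range $Y>1$ onto $Y<1$ by inversion, we obtain
\[
U(t)-U(1-t)=\int_0^1\gamma(Y)\,Z_t(Y)\,dY ,
\]
where $\gamma(Y)=\omega(Y)-\omega(1/Y)/Y$ and
$Z_t=1/\alpha-1/\bar\alpha>0$.

First, $\gamma$ changes sign exactly once. For $Y<1/2$ it equals
$\omega(Y)>0$. To treat $1/2<Y<1$, we write
\[
\omega(Y)=\frac4{\pi^2}\int
\frac{dx}{\sqrt{[(1-\frac Y2)^2-x^2][(1+\frac Y2)^2-x^2]}},
\]
where $|x|<\min(Y/2,1-Y/2)$. The substitution
$x=(1-Y/2)\sin\vartheta$ shows that $\omega\le\bar\omega$, with
equality for $1\le Y<2$, where
\[
\bar\omega(Y)=\frac4{\pi^2}\int_{-\pi/2}^{\pi/2}
\frac{d\vartheta}{\sqrt{(1+\frac Y2)^2\cos^2\vartheta+2Y\sin^2\vartheta}} .
\]
The integrands of $Y\bar\omega(Y)$ and $\bar\omega(1/Y)$ differ only
in the coefficient of $\cos^2\vartheta$. This is $(1/Y+1/2)^2$ in the
former and $(1+1/2Y)^2$ in the latter, and the former is the larger
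for $Y<1$. Thus $Y\omega(Y)<\omega(1/Y)$, that is, $\gamma<0$ on
$(1/2,1)$.

Second, the ratio
\[
\frac{Z_t}{Z_0}=(1-2t)\,\frac{Y}{\alpha\bar\alpha}\;
\frac{1+Y}{\alpha+\bar\alpha}
\]
increases strictly with $Y$ on $(0,1)$. Indeed,
\begin{align*}
\Big(\frac{\alpha\bar\alpha}{Y}\Big)^2&=1+t(1-t)\Big(\frac1Y-Y\Big)^2,\\
\Big(\frac{\alpha+\bar\alpha}{1+Y}\Big)^2
&=1+\frac{2t(1-t)(1-Y)^2}{\alpha\bar\alpha+Y},
\end{align*}
and both right-hand sides decrease with $Y$.

These two facts imply
\[
\int_0^1\gamma Z_t\,dY<\frac{Z_t(1/2)}{Z_0(1/2)}\int_0^1\gamma Z_0\,dY .
\]
The last integral is $U(0)-U(1)=0$, which proves $\Omega>0$.

The two eigenvalues are thus real and repel each other. If we call the
larger one thermal, as it is near the upper critical dimension, then
for $(m,d)=(2,4)$
\begin{equation}
\nu_{L2}=1-\sqrt{\Omega/n}+O(1/n),\quad
\varphi=1-2\sqrt{\Omega/n}+O(1/n),
\end{equation}
with $\Omega$ given by Eq.~(\ref{Omega}). These exponents have no
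expansion in integer powers of $1/n$.

In summary, $\theta$ is strictly smaller than $1/2$ to order $1/n$ at
all seven anisotropic Lifshitz points of integer dimension, and on the
continuous ranges given in (i). We have not proved this for the
remaining noninteger $(m,d)$. The crossover exponent is now known to
the same order. On the line $d=3+m/2$ it mixes with the thermal
exponent, and for $m=2$ this produces corrections of order $n^{-1/2}$.

\begin{thebibliography}{99}
\bibitem{rem:SP} We rederive $y_\tau$ only because its pole is needed
in (v), and have not compared our form term by term with that of
Ref.~\onlinecite{SP12}. As $\epsilon\to0$ one has
$T_1\simeq-FG/\epsilon$ and $X_1\simeq-6\epsilon/n$, in agreement with
the one-loop result $y_\tau=2-\epsilon(n+2)/(n+8)$.
\end{thebibliography}

\end{document}
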